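\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tb}{\mathbb T}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\newcommand{\cum}{\operatorname{cum}}

\begin{document}

\title[Sharp thresholds for mass distribution]{Sharp thresholds in the CLT for mass distribution of toral Laplace eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
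We determine the range of radii for which the $L^2$-mass of Bourgain's eigenfunctions in a randomly centred disc on the $2$-torus is Gaussian. Let $n$ be a generic energy level of multiplicity $N$, and let $T\to\infty$ be the radius in Planck units. The Central Limit Theorem, previously known for $T=(\log n)^{o(1)}$, holds for all $T<\exp((\log n)^{\kappa-\epsilon})$, where $\kappa=\frac34\log(1+2^{-2/3})$. This exponent is optimal: beyond it the theorem holds for most radii, but not for all. The Wigman--Yesha asymptotic for the variance holds up to $T=N^{3/2+o(1)}$ and no further. We find the shape of the transition, and the size of the variance past it.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be an $L^2$-normalised Laplace eigenfunction of energy $E$ on a compact manifold. We are concerned with the fluctuations of the mass that $\phi^2$ assigns to small balls as $E\to\infty$.

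\subsection{Equidistribution at small scales}
Berry's random wave model \cite{Berry} predicts that a generic eigenfunction equidistributes in balls much larger than the Planck scale $E^{-1/2}$. On the torus $\Tb^2=\R^2/\Z^2$, Lester and Rudnick \cite{LR} proved this down to radius $E^{-1/2+o(1)}$ for most members of any eigenbasis. Granville and Wigman \cite{GW} came within a power of $\log E$ of the Planck scale. For Gaussian random waves, de Courcy-Ireland and Lemm \cite{CL} showed that the fluctuations of the mass obey a Central Limit Theorem (CLT).

\subsection{Toral Laplace eigenfunctions}
Let $S$ be the set of positive sums of two squares. For $n\in S$ put $\Ec_n=\{\lambda\in\Z^2:|\lambda|^2=n\}$ and $N=\#\Ec_n$. The normalised real eigenfunctions of energy $4\pi^2n$ are
\[
f(x)=\sum_{\lambda\in\Ec_n}c_\lambda e(\langle x,\lambda\rangle),\qquad c_{-\lambda}=\overline{c_\lambda},\qquad\sum_\lambda|c_\lambda|^2=1 .
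\]
Those with $|c_\lambda|^2=1/N$ for all $\lambda$ form the class $\Bc_n$ of \emph{Bourgain's eigenfunctions} \cite{Bourgain}.

A statement holds for \emph{generic} $n$ if it holds as $n\to\infty$ along a subsequence of density one in $S$. The subsequence may depend on the data fixed in the statement. For example, $N=(\log n)^{\frac12\log2+o(1)}$ for generic $n$.

\subsection{Random ball centres}
Following \cite{GW,WY}, draw $x$ uniformly from $\Tb^2$ and set
\[
X_{f,r}=\int_{B_x(r)}f(y)^2dy,\qquad
\hat X_{f,r}=\frac{X_{f,r}-\pi r^2}{\sqrt{\Vc(X_{f,r})}},\qquad T=r\sqrt n,
\]
where $\Vc$ denotes the variance. Here $B_x(r)$ is a Euclidean disc, which is a geodesic ball when $r\le1/2$. Throughout, $T_0=T_0(n)$ tends to infinity arbitrarily slowly, $Z$ is a standard Gaussian, and $\Phi$ is its distribution function.

Wigman and Yesha \cite[Theorems 1.1 and 2.5]{WY} proved that for generic $n$, uniformly in $f\in\Bc_n$ and in the ranges shown,
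\begin{align}
\Vc(X_{f,r})&\sim\frac{16}{3\pi}r^4T^{-1},&&T_0<T<(\log n)^{\frac12\log\frac\pi2-\epsilon},\label{WY1}\\
\E[\hat X_{f,r}^l]&\to\E[Z^l]\quad(l\ge3),&&T_0<T<T_1,\label{WY2}
\end{align}
where $T_1$ is any sequence of size $N^{o(1)}$. The first range, roughly $T<N^{0.651}$, comes from the discrepancy bound of Erd\H os and Hall \cite{EH}. Sartori \cite{Sa1} classified the limit laws of the mass of flat eigenfunctions when first $n$ and then $T$ tends to infinity. Kurlberg and Lester \cite{KL} proved that the points of $\Ec_n$ generically have Poisson correlations at their mean spacing, the scale relevant to $T\asymp N$.

The natural question is whether \eqref{WY1} and \eqref{WY2} hold for every radius with $T\to\infty$. We show that neither does, and find the threshold for each.

\subsection{Statement of the main results: asymptotics for the variance, CLT}
Write $\log_2$ for the logarithm to base $2$, and put
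\[
T^*(t)=N^{3/2}\cdot2^{\frac t2\sqrt{\log_2N}}.
\]

\begin{theorem}[Range of the variance asymptotic]\label{thm:var}
Fix $t\in\R$ and a sequence $\psi=\psi(n)\to\infty$. For generic $n$, uniformly in $f\in\Bc_n$ and in $T$,
\[
\frac{\Vc(X_{f,r})}{\frac{16}{3\pi}r^4T^{-1}}\longrightarrow
\begin{cases}
1,&T_0<T\le T^*(-\psi),\\
1-\Phi(t),&T=T^*(t),\\
0,&T\ge T^*(\psi).
\end{cases}
\]
\end{theorem}

The Gaussian law survives much longer. Let
\[
\kappa=\tfrac34\log(1+2^{-2/3})=0.3664\ldots,\qquad\beta=\frac{2\kappa}{\log2}=1.0572\ldots,
\]
so that generically $N^\beta=(\log n)^{\kappa+o(1)}$. Let $\Theta_1,\Theta_2$ be independent and uniform on $[0,2\pi]$.

\begin{theorem}[Range of the CLT]\label{thm:clt}
Fix $\epsilon>0$. For generic $n$ the following hold uniformly in $f\in\Bc_n$.
\begin{enumerate}
\item For every $l\ge3$ we have $\E[\hat X_{f,r}^l]\to\E[Z^l]$, uniformly for
\[
T_0<T<\exp\big((\log n)^{\kappa-\epsilon}\big).
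\]
\item The same holds uniformly for all $T>T_0$ outside a set $\mathcal X_n$, which meets every interval $I$ of length at least $N$ in measure $O(N^{-1/200}|I|)$.
\item Every interval $I\subset(0,\infty)$ of length $\exp((\log n)^{\kappa+\epsilon})$ contains a value of $T$ for which $\hat X_{f,r}$ converges in distribution to $\cos\Theta_1+\cos\Theta_2$. The convergence is uniform in $I$.
\end{enumerate}
\end{theorem}

By the method of moments, in parts (1) and (2) the distribution function of $\hat X_{f,r}$ tends uniformly to $\Phi$. The limit in part (3) is bounded, so $\kappa$ cannot be increased. Parts (2) and (3) include macroscopic radii.

\subsection{Statement of the main results: bounds for the variance, ultraflat functions}
For $1\le\zeta\le3$ let $\chi(\zeta)=\zeta\log_2(2+2^{1/\zeta})$, and define
\[
\Psi(T)=\min_{1\le\zeta\le3}N^{\chi(\zeta)-2}\,T^{-\zeta}.
\]
The function $\chi$ is convex, with $\chi(1)=2$, $\chi(3)=3+2\beta$, $\chi'(1)=3/2$ and $\chi'(3)=1.5760\ldots$. Hence
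\begin{equation}\label{Psi}
\Psi(T)=T^{-1}\quad(T\le N^{3/2}),\qquad\Psi(T)=N^{1+2\beta}T^{-3}\quad(T\ge N^{\chi'(3)}).
\end{equation}

\begin{theorem}[Size of the variance]\label{thm:order}
For generic $n$, uniformly for $f\in\Bc_n$ and $T_0<T<\exp(N^{3/2})$,
\[
N^{-o(1)}\frac{\Psi(T)}{(\log T)^2}\le\frac{\Vc(X_{f,r})}{r^4}\le N^{o(1)}\Psi(T).
\]
The upper bound holds for all $T>T_0$.
\end{theorem}

This determines the variance up to a factor $N^{o(1)}$ whenever $\log T=N^{o(1)}$. The formula for $\Psi$ is of the kind familiar from Derrida's random energy model \cite{Derrida}.

Let $\Uc_{n;\eta}$ be the class of \emph{$\eta$-ultraflat} eigenfunctions \cite{GW,WY}, namely those with $N|c_\lambda|^2\le N^\eta$ for all $\lambda$. For this larger class the threshold is different.

\begin{theorem}[Ultraflat eigenfunctions]\label{thm:flat}
Fix $0<\epsilon<1/6$. The following hold for generic $n$.
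\begin{enumerate}
\item If $\eta(n)\to0$, then $\E[\hat X_{f,r}^l]\to\E[Z^l]$ for every $l\ge3$, uniformly for $f\in\Uc_{n;\eta(n)}$ and $N^\epsilon\le T\le N^{4/3-\epsilon}$.
\item There are $\eta(n)\to0$ and $f\in\Uc_{n;\eta(n)}$ such that, at $T=N^{4/3+\epsilon}$, the variable $\hat X_{f,r}$ converges in distribution to $\sqrt2\cos\Theta_1$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the paper}
The mass is a quadratic form in the exponentials $e(\langle x,\lambda\rangle)$, whose entries are Bessel functions of the distances between lattice points. For large $T$ a few very short distances dominate. Each of them is attained by many pairs of points, and this keeps the law Gaussian. However, a radius of size $T$ can place about $\log T$ distances at zeros of the Bessel function, and removing about $N^\beta$ distances destroys the CLT. The main difficulty is to show that no radius removes substantially more than $\log T$ of the relevant distances.

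Section \ref{sec:generic} describes generic energy levels, and section \ref{sec:notation} sets up the quadratic form. Theorems \ref{thm:var}, \ref{thm:order}, \ref{thm:clt} and \ref{thm:flat} are proved in sections \ref{sec:var}--\ref{sec:flat}, in this order. Section \ref{sec:restricted} treats centres drawn from a small disc. The proofs postponed in section \ref{sec:generic} are given in section \ref{sec:aux}.

\section{On generic energy levels}\label{sec:generic}

\subsection{Angles of Gaussian primes}
We identify $\Z^2$ with $\Z[i]$. The angles of the prime factors of $n$ have been modelled by independent uniform variables in \cite{GW,Sa2,KL}. We need a rigorous form of this model that retains some information at very small scales.

Let $z$ be large, $L=\log\log z$ and $y=\exp(L^3)$. Cut $(y,\infty)$ into consecutive intervals $(u,u+u/\log z]$. Take $m$ of them, $I_1,\dots,I_m$, with left endpoints $u_1<\dots<u_m$, and take $n_0\in S$ with no prime factor above $y$. The corresponding \emph{cell} is the set of all
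\[
n=n_0p_1\cdots p_m,\qquad p_j\in I_j\ \text{prime},\quad p_j\equiv1\bmod4 .
\]
Put $N_0=\#\Ec_{n_0}$ and $\Gamma=\{\mu/\mu':\mu,\mu'\in\Ec_{n_0}\}$. We call the cell \emph{good} if it meets $[\sqrt z,z]$, distinct elements of $\Gamma$ are at least $L^{-15}$ apart, and
\begin{equation}\label{good}
|m-L/2|\le L^{2/3},\qquad\log n_0\le L^4,\qquad\log u_j\ge3^jL^2\quad(1\le j\le m).
\end{equation}
On a good cell $N=2^mN_0$ is constant and $N_0\le\#\Gamma\ll m^{15}$.

\begin{lemma}\label{lem:cells}
All but a proportion $o(1)$ of $S\cap[1,z]$ lies in good cells.
\end{lemma}

From now on we fix a good cell. Choose $\varpi_1,\dots,\varpi_m$ independently, with $\varpi_j$ uniform among the Gaussian primes whose norm is a prime in $I_j$. Put $\theta_j=\arg\varpi_j$. Then $n=n_0\prod|\varpi_j|^2$ is uniform on the cell. We write $\Pb,\mathbf E$ for this randomness and keep $\E$ for the average over $x$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $z\to\infty$, uniformly over good cells.

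Good cells are disjoint subsets of $S\cap[\sqrt z/2,2z]$. By Landau's theorem $\#(S\cap[1,z])\asymp z/\sqrt{\log z}$, whatever holds w.h.p.\ therefore holds for generic $n$. Countably many such statements may be combined by a diagonal argument. An object is called \emph{given} if it depends only on the cell.

\begin{lemma}\label{lem:angles}
\begin{enumerate}
\item Suppose that an event is determined by $N^{O(1)}$ given conditions $v\cdot\theta\in I$, where $v\in\{0,\pm1,\pm2\}^m$ and $I$ is an arc of $\R/2\pi\Z$. Its probability changes by $o(1)$ if the $\theta_j$ are replaced by independent uniform angles.
\item Fix $0<\tau<1$. For large $z$, every arc with $|I|\ge u_j^{-1/2}$ satisfies $\Pb(\theta_j\in I)\ll|I|^{1-\tau}$, with an absolute constant.
\end{enumerate}
\end{lemma}

When we use part (1), we say that we work in the \emph{uniform model}. In that model the angles $v\cdot\theta$ are independent and uniform for linearly independent integer vectors $v$.

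\subsection{Distances between lattice points}
Put $\hat\lambda=\lambda/\sqrt n$. Every $\lambda\in\Ec_n$ is uniquely of the form
\begin{equation}\label{param}
\lambda=\sqrt{n/n_0}\;\mu\,e^{i\sigma\cdot\theta},\qquad\mu\in\Ec_{n_0},\quad\sigma\in\{\pm1\}^m .
\end{equation}
We call $\sigma$ the \emph{block} of $\lambda$; the points $\pm\lambda$ lie in the same block. To a pair $\lambda\ne\lambda'$ attach $v=(\sigma-\sigma')/2\in\{0,\pm1\}^m$ and $\gamma=\mu/\mu'\in\Gamma$. The \emph{class} $\alpha$ of the pair is $(v,\gamma)$, identified with $(-v,\bar\gamma)$. It determines the distance
\[
|\hat\lambda-\hat\lambda'|=d_\alpha:=|\gamma e^{2iv\cdot\theta}-1|.
\]
Let $\nu_\alpha$ be the number of ordered pairs of class $\alpha$.

The \emph{layer} $k$ consists of the classes for which $v$ has exactly $k$ non-zero coordinates. There are $D_k=\binom mk2^k$ such vectors, and in layer $k$
\begin{equation}\label{mult}
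2^{m-k}\le\nu_\alpha\le2^{m-k+1}N_0 .
\end{equation}
For $k\ge1$ the sum of $\nu_\alpha$ over layer $k$ is $2^{-m}\binom mkN^2$.

Set $s_0=N^{-1/5}$. The separation of $\Gamma$ implies that
\begin{equation}\label{distinct}
\text{the classes with $d_\alpha\le s_0$ have $v\ne0$, and no two of them share $\pm v$.}
\end{equation}

\begin{lemma}\label{lem:gaps}
W.h.p., for all $j$ and $k$, the $j$-th smallest of the distances $d_\alpha$ in layer $k$ is at least $j/(m^{18}D_k)$.
\end{lemma}

\begin{lemma}\label{lem:cluster}
Let $\Wc\subset\{0,\pm1\}^m$ be given. W.h.p.\ every arc $I$ contains $v\cdot\theta$ for at most $N^{o(1)}(1+|I|\,\#\Wc)$ vectors $v\in\Wc$. In particular, w.h.p.\ every arc $I$ contains at most $N^{o(1)}(1+N|I|)$ of the points $\hat\lambda$.
\end{lemma}

The last assertion is closely related to the correlation estimates of \cite{KL}.

\subsection{Long quasi-correlations}
Vanishing and small sums of a fixed number of lattice points were studied in \cite{BB,BMW,Sa2}. We need sums whose length is a power of $N$. As in \cite{BB,Sa2}, the proof exposes one prime at a time.

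\begin{proposition}\label{prop:linear}
There is an absolute constant $C$ with the following property. Let $\Cc$ be a given set of at most $N^{10}$ complex numbers of modulus at least $1$. W.h.p., for all non-empty $V\subset\{0,\pm1\}^m$ and all choices of $c_v\in\Cc$,
\[
\Big|\sum_{v\in V}c_ve^{iv\cdot\theta}\Big|\ge N^{-C\#V}.
\]
\end{proposition}

Taking for $\Cc$ the non-zero sums of at most $2l$ elements of $\Ec_{n_0}$, and using \eqref{good} and \eqref{param}, we obtain the following.

\begin{corollary}\label{cor:blocks}
Fix $l$. W.h.p.\ every sum of at most $2l$ elements of $\Ec_n$ either vanishes in each block separately, or has modulus at least $\sqrt n\,e^{-L^4}$.
\end{corollary}

\section{Notation and basic formulae}\label{sec:notation}

We write $e(u)=e^{2\pi iu}$, $\|u\|$ for the distance from $u$ to $\Z$, and $|I|$ for Lebesgue measure. Let $g(u)=J_1(2\pi u)/(2\pi u)$ and $h=g^2$. We use these standard facts about Bessel functions (cf.\ \cite[Lemma 4.3]{WY}): $g\asymp1$ on $[0,1/10]$,
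\begin{gather}
g(u),\,g'(u)\ll(1+u)^{-3/2},\qquad\int_0^\infty h(u)\,du=\frac2{3\pi^2},\label{bessel}\\
g(u)=\frac{\sin\pi(2u-\frac14)+O(1/u)}{2\pi^2u^{3/2}}\qquad(u\ge1).\label{osc}
\end{gather}

Integrating $f^2$ term by term gives $X_{f,r}-\pi r^2=2\pi r^2Y/N$, where
\[
Y=\sum_{\lambda\ne\lambda'}a(\lambda,\lambda')\,e(\langle x,\lambda-\lambda'\rangle),\qquad a(\lambda,\lambda')=Nc_\lambda\overline{c_{\lambda'}}\,g(T|\hat\lambda-\hat\lambda'|).
\]
Put
\[
Q_f=\sum_{\lambda\ne\lambda'}|a(\lambda,\lambda')|^2,\qquad R_f=\max_\lambda\sum_{\lambda'\ne\lambda}|a(\lambda,\lambda')|.
\]
The only pairs with the same difference as $(\lambda,\lambda')$ are $(\lambda,\lambda')$ and $(-\lambda',-\lambda)$, and they carry the same coefficient. Hence
\begin{equation}\label{second}
\E[Y^2]=2Q_f-\sum_\lambda|a(\lambda,-\lambda)|^2\in[Q_f,2Q_f].
\end{equation}
For $f\in\Bc_n$ we have $Q_f=Q(T):=\sum_\alpha\nu_\alpha h(Td_\alpha)$, and
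\begin{equation}\label{varQ}
\Vc(X_{f,r})=\frac{8\pi^2r^4}{N^2}\Big(Q(T)-\frac N2h(2T)\Big)\asymp\frac{r^4Q(T)}{N^2}.
\end{equation}

\section{Proof of Theorem \ref{thm:var}: asymptotics for the variance}\label{sec:var}

Give each class the weight $w_\alpha=\nu_\alpha/N^2$. For a set $\Ac$ of classes put
\[
w(\Ac)=\sum_{\alpha\in\Ac}w_\alpha,\qquad q_\Ac(T)=T\sum_{\alpha\in\Ac}w_\alpha h(Td_\alpha).
\]
Let $U\in[N^{1/2},N^2]$ be given. Call a class \emph{light} if $w_\alpha\le m^{-6}/U$, and \emph{heavy} if $w_\alpha>m^2/U$.

\begin{proposition}\label{prop:pairs}
Each of the following holds w.h.p., uniformly in $T$.
\begin{enumerate}
\item If $\Ac$ is the set of light classes, then $q_\Ac(T)=\frac2{3\pi^3}w(\Ac)+o(1)$ for $N^{1/2}\le T\le U$.
\item If $\Ac$ is the set of heavy classes, then $q_\Ac(T)=o(1)$ for $T\ge U$.
\item If $\Ac$ is a given set with $w(\Ac)=o(1)$, then $q_\Ac(T)=o(1)$ for $T\ge N^{1/2}$.
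\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:var} assuming Proposition \ref{prop:pairs}]
The range $T\le N^{1/2}$ is covered by \eqref{WY1}. Decreasing $\psi$ strengthens the theorem, so we may assume that $\psi$ is constant on the cell and $\psi\le\log m$. By \eqref{varQ}, the ratio in the theorem is $\frac{3\pi^3}2q_\Ac(T)+o(1)$, where $\Ac$ is the set of all classes.

Let $U=T^*(t)$. By \eqref{mult}, a class in layer $k$ has weight $2^{-m-k+O(\log m)}$. So the light classes lie above, and the heavy ones below, a window
\[
k=\frac m2+\frac t2\sqrt m+O(\log m),
\]
and all remaining classes lie in this window. Layer $k\ge1$ has total weight $2^{-m}\binom mk$. By the de Moivre--Laplace theorem, the light, heavy and remaining classes have total weights $1-\Phi(t)+o(1)$, $\Phi(t)+o(1)$ and $o(1)$. The three parts of the proposition, at $T=U$, give the middle case.

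For $U=T^*(-\psi)$ the light classes have total weight $1-o(1)$, and parts (1) and (3) give the first case. For $U=T^*(\psi)$ the heavy classes have total weight $1-o(1)$, and parts (2) and (3) give the last.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
Distances above $s_0$ contribute $O(T^{-2}s_0^{-3})=o(1)$ to $q_\Ac(T)$, and we ignore them. We also discard layer $0$, which has weight at most $2^{-m}$ and contains only such distances. For $s\le s_0$ let
\[
F(s)=\sum_{\alpha\in\Ac}w_\alpha\mathbf1\{d_\alpha\le s\}.
\]
The events used below are of the type in Lemma \ref{lem:angles}(1), so we work in the uniform model. There $\Pb(d_\alpha\le s)=\frac s\pi(1+O(s^2))$. For two different classes these events are independent if $v\ne\pm v'$, and disjoint otherwise, by \eqref{distinct}. Thus, for any given $\Ac$,
\begin{equation}\label{cheb}
\mathbf EF(s)=\frac s\pi w(\Ac)(1+O(s^2)),\qquad\operatorname{Var}F(s)\le s\sum_{\alpha\in\Ac}w_\alpha^2 .
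\end{equation}

(1) For $s\ge1/(mU)$, Chebyshev's inequality bounds the probability of $|F(s)-\mathbf EF(s)|>s/m$ by $m^{-3}$. Apply this at $O(m^2)$ points of $[1/(mU),s_0]$, including the endpoints, with consecutive ratios at most $1+1/m$. As $F$ is monotone, w.h.p.
\[
F(s)=\frac s\pi w(\Ac)+o(s)+O\Big(\frac1{mU}\Big)\qquad(0\le s\le s_0).
\]
By \eqref{bessel}, $h$ and $h'$ are $O((1+u)^{-3})$. Integration by parts then gives
\[
T\int_0^{s_0}h(Ts)\,dF(s)=\frac{w(\Ac)}\pi\int_0^{Ts_0}h(u)\,du+o(1)+O\Big(\frac T{mU}\Big),
\]
which proves (1).

(2) With probability $1-O(1/m)$ every class has $d_\alpha>w_\alpha/m$, so every heavy class has $d_\alpha>m/U$. Then $q_\Ac(T)\ll T^{-2}\sum_ss^{-3}F(s)$, summed over $s=2^{-j}s_0\ge m/U$. This sum has mean $O(U^2/m^2)$, so w.h.p.\ it is at most $U^2/m$.

(3) Put $\tau=w(\Ac)^{1/2}$. With probability $1-O(\tau)$ every $\alpha\in\Ac$ has $d_\alpha>w_\alpha/\tau$. In that case $F(s)$ equals the same sum restricted to $w_\alpha\le\tau s$. The restricted sum has mean at most $\tau^2s$. By \eqref{cheb}, the probability that it exceeds $\tau s$ for some $s=2^{-j}s_0$ is
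\[
\ll\sum_{s=2^{-j}s_0}\frac1{\tau^2s}\sum_{\alpha\in\Ac,\ w_\alpha\le\tau s}w_\alpha^2\ll\frac{w(\Ac)}\tau=\tau .
\]
Only $O(m)$ values of $j$ give a non-empty sum. So w.h.p.\ $F(s)\le2\tau s$ for all $s\le s_0$, and we integrate by parts as in (1).
\end{proof}

\section{Proof of Theorem \ref{thm:order}: bounds for the variance}\label{sec:order}

\subsection{Proof of Theorem \ref{thm:order}}
The lower bound rests on the following estimate.

\begin{proposition}\label{prop:lower}
Fix $0<\epsilon<1/100$. Let $k\in[m/2,2m/3]$ and $M\in[N^{4\epsilon},N^{-\epsilon}D_k]$ be given. Let $\mathcal X$ be the set of $T\ge N^{2\epsilon}D_k/M$ that violate
\begin{equation}\label{lower}
Q(T)\ge N^{-3\epsilon}\,2^{m-k}(D_k/T)^3M^{-2}.
\end{equation}
Then w.h.p.:
\begin{enumerate}
\item $|\mathcal X\cap I|\ll N^{-\epsilon}|I|$ for every interval $I$ of length at least $D_k/M$;
\item $\mathcal X$ contains no $T\le\exp(MN^{-\epsilon})$.
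\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:order} assuming Proposition \ref{prop:lower}]
The numbers $2^{(m-k)/\zeta}D_k$ are the terms in the binomial expansion of $(2+2^{1/\zeta})^m$. Hence $2^{m-k}D_k^\zeta\le N^{\chi(\zeta)}$ for all $k$. For $k=k(\zeta):=\lceil2m/(2+2^{1/\zeta})\rceil$, which lies in $[m/2,2m/3]$, Stirling's formula gives
\begin{equation}\label{stirling}
2^{m-k}D_k^\zeta=N^{\chi(\zeta)+o(1)},\qquad D_k=N^{\chi'(\zeta)+o(1)}.
\end{equation}

For $A>0$ and $1\le\zeta\le3$ we have $\sum_{j\ge1}(1+j/A)^{-3}\ll\min(A,A^3)\le A^\zeta$. So Lemma \ref{lem:gaps}, \eqref{mult} and \eqref{bessel} yield
\[
Q(T)\le N^{o(1)}\sum_k2^{m-k}(D_k/T)^\zeta\le N^{\chi(\zeta)+o(1)}T^{-\zeta}.
\]
By \eqref{varQ} this is the upper bound.

For the lower bound, fix a small $\epsilon>0$. Theorem \ref{thm:var} covers $T\le N^{3/2-\epsilon/2}$. Next apply Proposition \ref{prop:lower}(2) with $k=k(\zeta)$ and $M=N^{4\epsilon}$. For $N^{-\epsilon}\le T/D_k\le N^\epsilon$ it gives
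\[
Q(T)\ge N^{-13\epsilon}2^{m-k}(D_k/T)^\zeta\ge N^{2-14\epsilon}\Psi(T).
\]
Finitely many values of $\zeta$ cover $N^{3/2-\epsilon/2}\le T\le D_{k(3)}$ in this way.

For $D_{k(3)}\le T<\exp(N^{3/2})$ take $k=k(3)$ and $M=N^{j\epsilon}$, where $j\ge4$ is the least integer with $\log T\le MN^{-\epsilon}$. Boundedly many $j$ occur, and
\[
M\le N^{4\epsilon}\log T,\qquad M\le N^{3/2+2\epsilon}\le N^{-\epsilon}D_k .
\]
We obtain $Q(T)\ge N^{2-12\epsilon}\Psi(T)(\log T)^{-2}$. Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
We set aside the $m_0$ largest primes, where $m_0$ is a large constant depending on $\epsilon$. Each of them gives an independent opportunity to verify \eqref{lower}. Implied constants may depend on $m_0$, but exponents will not.

\smallskip\noindent\emph{Step 1: the distances that we use.}
Let $\Wc$ be the set of $v\in\{0,\pm1\}^m$ with $k$ non-zero coordinates, all among the first $m-m_0$. Then $\#\Wc\asymp D_k$. Put $s=M/D_k$, $\eta=N^{-\epsilon}$ and $M'=s\,\#\Wc/2\pi\asymp M$. For an angle $\phi$ let
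\[
\Wc(\phi)=\{v\in\Wc:\ v\cdot\theta+\phi\in[s,2s]\bmod2\pi\},\qquad d_v(\phi)=2\sin(v\cdot\theta+\phi).
\]
Below, $j$ ranges over $m-m_0<j\le m$, and $\mathbf e_j$ is the $j$-th unit vector. The vectors $v+\mathbf e_j$, $v\in\Wc$, are pairwise linearly independent. By Chebyshev's inequality in the uniform model, w.h.p.
\begin{equation}\label{many}
\#\Wc(\theta_j)\ge M'/2\quad\text{for every }j.
\end{equation}

For $v\in\Wc(\theta_j)$ the classes $(v+\mathbf e_j,1)$ are distinct. Each has distance $d_v(\theta_j)\asymp s$ and contains at least $2^{m-k-1}$ pairs. Suppose that $Ts\ge N^{2\epsilon}$, and that a tenth of these $v$ satisfy $\|2Td_v(\theta_j)-\frac14\|\ge\eta$. Then \eqref{osc} and \eqref{many} give $Q(T)\gg M2^{m-k}\eta^2(Ts)^{-3}$, which implies \eqref{lower}. So, under \eqref{many}, for every $T\in\mathcal X$ and every $j$,
\begin{equation}\label{bad}
\|2Td_v(\theta_j)-\tfrac14\|<\eta\quad\text{for at least nine tenths of }v\in\Wc(\theta_j).
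\end{equation}
If $|I|\ge1/s$, then for each $v\in\Wc(\theta_j)$ the inequality in \eqref{bad} holds on a set of $T\in I$ of measure $O(\eta|I|)$. Markov's inequality proves part (1).

\smallskip\noindent\emph{Step 2: for each $T$, few angles are bad.}
Apply Lemma \ref{lem:cluster} to $\Wc$. Apply Proposition \ref{prop:linear} to subsets of $\Wc$, with non-zero integer coefficients of modulus at most $N^2$. Both conclusions involve only $\theta_1,\dots,\theta_{m-m_0}$, and we fix values of these angles for which they hold. In particular $\#\Wc(\phi)\le MN^{o(1)}$ for all $\phi$.

Let $G_T$ be the set of $\phi$ such that $\#\Wc(\phi)\ge M'/3$ and $\|2Td_v(\phi)-\frac14\|\le2\eta$ for at least four fifths of $v\in\Wc(\phi)$. Put $C'=2C+8$ and $c=\epsilon/(4C')$. We claim that
\begin{equation}\label{GT}
|G_T|\ll T^{-c}\qquad\text{for}\quad N^{2\epsilon}/s\le T\le2\exp(MN^{-\epsilon}).
\end{equation}

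On the arc where $v\in\Wc(\phi)$, the function $2Td_v(\phi)$ has derivative $\asymp T$. As $Ts\ge1$, it lies within $2\eta$ of $\Z+\frac14$ on a subset of measure $O(\eta s)$. Summing over $v$ gives $|G_T|\ll\eta$. This proves \eqref{GT} for $T\le N^{C'}$.

For $T>N^{C'}$ let $q=\lfloor\log T/(C'\log N)\rfloor$, so that $1\le q\le MN^{-\epsilon}$. The sum
\[
\Sigma(\phi)=\sum_{v\in\Wc(\phi)}e(2Td_v(\phi))
\]
has modulus at least $M'/6$ on $G_T$. Expand $\int|\Sigma|^{2q}d\phi$ over tuples $(v_1,\dots,v_q,v_1',\dots,v_q')\in\Wc^{2q}$. The tuples in which the $v_b'$ are a permutation of the $v_b$ contribute at most $2\pi\,q!\,(MN^{o(1)})^q$. Any other tuple contributes the integral over an arc of
\[
e\big(4T\operatorname{Im}(\xi e^{i\phi})\big),\qquad\xi=\sum_{b=1}^q\big(e^{iv_b\cdot\theta}-e^{iv_b'\cdot\theta}\big).
\]
Here $|\xi|\ge N^{-2Cq}$ by Proposition \ref{prop:linear}. By van der Corput's first and second derivative tests, the integral is $O((T|\xi|)^{-1/2})$. There are at most $N^{4q}$ tuples, so these terms total $O(N^{(4+C)q}T^{-1/2})=O(1)$. Therefore
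\[
|G_T|\ll\big(qN^{o(1)}/M\big)^q\le N^{-\epsilon q/2}\le T^{-c},
\]
as claimed.

\smallskip\noindent\emph{Step 3: all $T$ simultaneously.}
For $T\in N^{-1}\Z$ in the range of \eqref{GT}, divide the circle into equal arcs of length $\rho\asymp1/(N^2T)$. Let $G_T'$ be the union of those arcs that lie inside $G_T$.

Suppose that \eqref{many} holds and that $T'\in\mathcal X$ with $T'\le\exp(MN^{-\epsilon})$. Take $T\in N^{-1}\Z$ with $0\le T-T'<1/N$, and any $\phi$ with $|\phi-\theta_j|\le\rho$. Then $2Td_v(\phi)-2T'd_v(\theta_j)=o(\eta)$. By Lemma \ref{lem:cluster}, the sets $\Wc(\phi)$ and $\Wc(\theta_j)$ differ by at most $N^{o(1)}=o(M)$ elements. So \eqref{bad} implies $\phi\in G_T$. Thus $\theta_j\in G_T'$ for every $j$.

We have $\log T\le3^m$, while $\log u_j\ge3^{m-m_0}L^2$ by \eqref{good}. Hence $\rho\ge u_j^{-1/2}$ and Lemma \ref{lem:angles}(2) applies. Since $T\ge N^\epsilon$, a sufficiently small $\tau=\tau(\epsilon)$ gives
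\[
\Pb(\theta_j\in G_T')\ll|G_T|\,\rho^{-\tau}\ll T^{-c/2}.
\]
The last $m_0$ angles are independent of each other and of the angles fixed in Step 2. So the probability that they all lie in $G_T'$ for some $T$ is
\[
\ll\sum_{T\in N^{-1}\Z,\ T\ge N^\epsilon}T^{-cm_0/2}=o(1),
\]
if $m_0$ is large enough. This proves part (2).\qed

\section{Proof of Theorem \ref{thm:clt}: Gaussian moments and exceptional radii}\label{sec:clt}

\subsection{Bounding the cumulants}
The next lemma is an arithmetic analogue of the classical criterion for normality of quadratic forms in independent variables (cf.\ \cite{deJong}).

\begin{lemma}\label{lem:cum}
Fix $l\ge3$. W.h.p., for all $f$ and $T$, the $l$-th cumulant of $Y$ satisfies
\[
\cum_l(Y)\ll_lN_0^{\,l}R_f^{\,l-2}Q_f .
\]
\end{lemma}

\begin{proof}
For blocks $\sigma,\sigma'$, let $A(\sigma,\sigma')$ be the sum of $|a(\lambda,\lambda')|$ over $\lambda$ in $\sigma$ and $\lambda'\ne\lambda$ in $\sigma'$. The matrix $A$ is symmetric. Its row sums, and hence its entries and its operator norm, are at most $R=N_0R_f$. The sum of the squares of its entries is at most $N_0^2Q_f$.

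By multilinearity,
\[
\cum_l(Y)=\sum\ \prod_{b=1}^la(\lambda_b,\lambda_b')\cdot\cum(E_1,\dots,E_l),\qquad E_b=e(\langle x,\lambda_b-\lambda_b'\rangle).
\]
Each joint cumulant is $O_l(1)$. To each term attach the multigraph whose $b$-th edge joins the blocks of $\lambda_b$ and $\lambda_b'$. By Corollary \ref{cor:blocks}, the mean of a product of some of the $E_b$ is $1$ if their frequencies cancel at every vertex, and $0$ otherwise. These means factor over connected components, so the joint cumulant vanishes unless the multigraph is connected. It also vanishes if some vertex has degree one, a loop counting twice, because then every mean involving that edge is zero.

There are $O_l(1)$ connected multigraphs with $l$ edges and all degrees at least two. For each of them we bound the sum of $\prod_{\text{edges}}A$ over all assignments of blocks to vertices. Such a multigraph either has a cycle of length $j\ge2$, or is a tree with loops attached. In the latter case it contains two loops joined by a path of length $j-2\ge0$. The sum for this subgraph with $j$ edges is, respectively, $\operatorname{tr}A^j$ or $\langle A^{j-2}\Delta,\Delta\rangle$, where $\Delta$ is the diagonal of $A$. Both are at most $R^{j-2}N_0^2Q_f$.

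Now add the other $l-j$ edges one at a time, keeping the graph connected. An edge costs a row sum if it brings a new vertex, and a single entry otherwise. So each costs a factor at most $R$.
\end{proof}

Since $N_0=N^{o(1)}$, Lemma \ref{lem:cum} and \eqref{second} show that the moments of $\hat X_{f,r}$ tend to the Gaussian ones uniformly in any range where
\begin{equation}\label{criterion}
R_f^2\le N^{-c}Q_f\quad\text{for some fixed }c>0 .
\end{equation}
If $\max_\lambda N|c_\lambda|^2=N^{o(1)}$, then Lemma \ref{lem:cluster} and \eqref{bessel}, applied on dyadic ranges of distances, give
\begin{equation}\label{row}
R_f\le N^{o(1)}(1+N/T).
\end{equation}

\subsection{Proof of Theorem \ref{thm:clt}, parts 1 and 2}
Fix $\delta>0$. For $N^\delta\le T\le N$, Theorem \ref{thm:var} gives $Q(T)\asymp N^2/T$, so \eqref{row} implies \eqref{criterion}. By a diagonal argument, the moments converge uniformly for $N^{\delta(n)}\le T\le N$, for some $\delta(n)\to0$. Smaller $T$ are covered by \eqref{WY2}.

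For $T\ge N$ we claim that \eqref{criterion} follows from
\begin{equation}\label{enough}
T^3Q(T)\ge N^{3+4\delta}\quad\text{for some fixed }\delta>0 .
\end{equation}
Fix $\lambda$. By Lemma \ref{lem:cluster}, the $\lambda'$ with $|\hat\lambda-\hat\lambda'|\ge N^{-1-\delta}$ contribute to the row sum at most
\[
N^{o(1)}(N^{1+\delta}/T)^{3/2}\le N^{-\delta/2+o(1)}Q(T)^{1/2}.
\]
At most $N^{o(1)}$ points $\lambda'$ remain. Suppose that one of them forms with $\lambda$ a pair of class $\alpha$ in layer $k$. Lemma \ref{lem:gaps} gives $D_k\ge N^{1+\delta-o(1)}$, and so $\binom mk\ge N^{\delta-o(1)}$. This forces $m-k\ge c'm$ with $c'=c'(\delta)>0$. By \eqref{mult},
\[
|a(\lambda,\lambda')|^2\le Q(T)/\nu_\alpha\le2^{-c'm}Q(T).
\]
The claim follows.

The function $T^3\Psi(T)$ is non-decreasing. So Theorem \ref{thm:order} and \eqref{Psi} give $T^3Q(T)\ge N^{4-o(1)}$ for $N\le T\le N^2$. For $N^2\le T\le\exp(N^{\beta-\epsilon})$ they give
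\[
T^3Q(T)\ge N^{3+2\beta-o(1)}(\log T)^{-2}\ge N^{3+2\epsilon-o(1)}.
\]
Since $(\log n)^{\kappa-\epsilon}\le N^{\beta-\epsilon}$, part (1) follows.

For part (2), apply Proposition \ref{prop:lower}(1) with $k=k(3)$, $M=N$ and $\epsilon=1/200$, noting that $N^{2\epsilon}D_k/M\le N$. Let $\mathcal X_n=\mathcal X\cap[N,\infty)$. For $T\ge N$ outside this set, \eqref{lower} and \eqref{stirling} give
\[
T^3Q(T)\ge N^{1+2\beta-3/200-o(1)}\ge N^{3.09},
\]
which is \eqref{enough}.\qed

\subsection{Proof of Theorem \ref{thm:clt}, part 3}
We may assume that $\epsilon<1/2$. It suffices to treat intervals $I$ of length $\Lambda=\exp(N^{\beta+\epsilon})$.

\smallskip\noindent\emph{A short distance attained by few pairs.}
Let $\gamma^*=\prod(\varpi/\bar\varpi)^b$, where the product runs over $p^b\,\|\,n_0$ with $p\equiv1\bmod4$, and $\varpi$ is a fixed Gaussian prime of norm $p$. The equation $\mu/\mu'=\gamma^*$ determines $\mu\in\Ec_{n_0}$ up to a unit, so it has exactly four solutions.

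The $2^{m-1}$ vectors $v\in\{\pm1\}^m$ with $v_1=1$ are pairwise linearly independent. By Chebyshev's inequality in the uniform model, w.h.p.\ one of the classes $(v,\gamma^*)$, say $\alpha^*$, has $d_{\alpha^*}\le m2^{-m}$. It consists of eight pairs, $(u\lambda,u\lambda')$ and $(u\lambda',u\lambda)$ with $u^4=1$. With $\xi=\lambda-\lambda'$, its contribution to $Y$ is
\[
Y^*=4g(Td_{\alpha^*})\big(\cos(2\pi\langle x,\xi\rangle+\varphi_1)+\cos(2\pi\langle x,i\xi\rangle+\varphi_2)\big),
\]
where the phases depend on $f$. As $\xi$ and $i\xi$ are linearly independent, the bracket has the law of $\cos\Theta_1+\cos\Theta_2$. This law is symmetric and has variance $1$.

\smallskip\noindent\emph{The distances to be removed.}
Let $K=\lceil N^{\beta+\epsilon/2}\rceil$. Let $\Kc$ consist of $\alpha^*$ and of the classes with $d_\alpha\le s_0$ that are among the $K$ shortest in their layer. Then $\#\Kc\le mK+1$. By Lemma \ref{lem:gaps} and \eqref{mult},
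\begin{equation}\label{rest}
\sum_{\alpha\notin\Kc}\nu_\alpha d_\alpha^{-3}\le N^2s_0^{-3}+N^{o(1)}\sum_k2^{m-k}D_k^3K^{-2}\le N^{13/5}+N^{3-\epsilon+o(1)}.
\end{equation}

\smallskip\noindent\emph{The choice of radius.}
Put $t_{\alpha^*}=3/4$, and $t_\alpha=1/4$ for the other $\alpha\in\Kc$. We find $T$ in the upper half of $I$ with
\begin{equation}\label{kron}
\|2Td_\alpha-t_\alpha\|\le N^{-3}\qquad(\alpha\in\Kc).
\end{equation}
The argument is a quantitative form of the Bohr--Jessen proof of Kronecker's theorem \cite{BJ}. Let $H=N^9$. We have
\[
d_\alpha=\pm i\big(\gamma^{1/2}e^{iv\cdot\theta}-\gamma^{-1/2}e^{-iv\cdot\theta}\big),
\]
and by \eqref{distinct} the $2\#\Kc$ vectors $\pm v$ are distinct. Apply Proposition \ref{prop:linear} with $\Cc=\{c:c^2=-b^2\gamma,\ b\in\{1,\dots,H\},\ \gamma\in\Gamma\}$. It shows that $|\sum_{\Kc}b_\alpha d_\alpha|\ge N^{-2C\#\Kc}$ for all integers $|b_\alpha|\le H$, not all zero.

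Consider
\[
\Pi(T)=\prod_{\alpha\in\Kc}\cos^{2H}\pi(2Td_\alpha-t_\alpha).
\]
This is a linear combination of the functions $e(2T\sum b_\alpha d_\alpha)$ with $|b_\alpha|\le H$. The moduli of its coefficients sum to $1$, and its constant term is at least $(2H+1)^{-\#\Kc}$. Its mean over the upper half of $I$ is therefore at least
\[
N^{-10\#\Kc}-O\big(N^{2C\#\Kc}/\Lambda\big)>e^{-N^2}.
\]
Wherever \eqref{kron} fails, $\Pi(T)\le\exp(-HN^{-6})=e^{-N^3}$. So \eqref{kron} has a solution $T\in I$ with $T\ge\Lambda/2$.

\smallskip\noindent\emph{Conclusion.}
All distances exceed $N^{-2}$, by Lemma \ref{lem:gaps}. By \eqref{osc} and \eqref{kron}, the classes in $\Kc\setminus\{\alpha^*\}$ contribute $O(N^2\cdot N^6\cdot N^{-6})=O(N^2)$ to $T^3Q(T)$. The classes outside $\Kc$ are controlled by \eqref{rest}. On the other hand,
\[
T^3h(Td_{\alpha^*})\gg d_{\alpha^*}^{-3}\ge N^{3-o(1)}.
\]
As in \eqref{second}, it follows that $\E[(Y-Y^*)^2]=o(\E[(Y^*)^2])$, uniformly in $f$ and $I$. Thus $\hat X_{f,r}$ is within $o(1)$ in $L^2$ of a variable with the law of $\cos\Theta_1+\cos\Theta_2$.\qed

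\section{Proof of Theorem \ref{thm:flat}: ultraflat eigenfunctions}\label{sec:flat}

\begin{proof}[Proof of part 1]
We verify \eqref{criterion}. Let $\delta=\epsilon/10$. The set $\mathcal H=\{\hat\lambda:N|c_\lambda|^2\ge1/2\}$ carries at least half of $\sum|c_\lambda|^2$, so it has $N^{1-o(1)}$ elements.

For $T\le N^{1-\delta}$ we argue as in \cite[\S7]{WY}. Divide the circle into $O(T)$ arcs of length at most $1/(10T)$. By Cauchy--Schwarz, at least $N^{2-o(1)}/T$ pairs of distinct points of $\mathcal H$ share an arc. Hence $Q_f\ge N^{2-o(1)}/T$, and \eqref{row} gives $R_f^2/Q_f\le N^{-\epsilon+o(1)}$.

For $T>N^{1-\delta}$ put $s=N^{-1+2\delta}$. By Lemma \ref{lem:cluster}, a maximal $s$-separated subset of $\mathcal H$ has at least $N^{-o(1)}/s$ elements. At least half of its triples of consecutive points span an arc of length at most $sN^{o(1)}$. The three distances in such a triple satisfy
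\[
d''=d+d'+O(s^3N^{o(1)})=d+d'+o(1/T).
\]
So $2Td$, $2Td'$ and $2Td''$ cannot all lie within $1/13$ of $\Z+\frac14$. Each pair belongs to at most two triples, and $Ts\ge N^\delta$. By \eqref{osc},
\[
Q_f\ge N^{-o(1)}s^{-1}(Ts)^{-3}\ge N^{3\epsilon-8\delta-o(1)}.
\]
Since $R_f^2\le N^{2\delta+o(1)}$ by \eqref{row}, the criterion holds.
\end{proof}

\begin{proof}[Proof of part 2]
In the uniform model the $(3^m-1)/2$ classes $(v,1)$ have pairwise independent distances, and $T=o(3^m)$. By Chebyshev's inequality, w.h.p.\ there are $\lambda\ne\lambda'$ with $|\hat\lambda-\hat\lambda'|\le1/(10T)$ (cf.\ \cite{EH}).

Among the points at distance at least $1/N$ from $\pm\hat\lambda$ and $\pm\hat\lambda'$, choose a maximal $1/N$-separated subset symmetric about the origin. It has $N^{1-o(1)}$ elements by Lemma \ref{lem:cluster}. Let $f$ have equal positive coefficients on this set and on $\pm\lambda,\pm\lambda'$, and no others. Then $f$ is $o(1)$-ultraflat.

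The pairs $\pm(\lambda,\lambda')$ and $\pm(\lambda',\lambda)$ contribute $A\cos2\pi\langle x,\lambda-\lambda'\rangle$ to $Y$, with $A\gg1$. By the separation, all other pairs contribute at most $N^{1+o(1)}(N/T)^3=o(1)$ to $Q_f$. The claim follows.
\end{proof}

\section{Restricted averages}\label{sec:restricted}

In \cite[\S8]{WY} the centre $x$ is also drawn from a disc of radius $\rho\ge n^{-1/2+\delta}$. Our results extend to that setting, and to smaller discs.

\begin{corollary}
Draw $x$ uniformly from $B_{x_0}(\rho)$, and standardise $X_{f,r}$ by its mean and variance on this disc. Then Theorems \ref{thm:var}, \ref{thm:clt}(1)--(2), \ref{thm:order} and \ref{thm:flat}(1) remain true, uniformly for $x_0\in\Tb^2$ and $\rho\ge n^{-1/2}\exp((\log\log n)^5)$.
\end{corollary}

\begin{proof}
With its original standardisation, $\hat X_{f,r}$ has at most $N^2$ non-zero Fourier coefficients, each of modulus at most $1$. By Corollary \ref{cor:blocks}, the non-zero frequencies of $\hat X_{f,r}^l$ have modulus at least $\sqrt n\,e^{-L^4}$. By \eqref{bessel}, the averages of $\hat X_{f,r}^l$ over $B_{x_0}(\rho)$ and over $\Tb^2$ differ by
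\[
O\big(N^{2l}(\rho\sqrt n\,e^{-L^4})^{-3/2}\big)=o(1).
\]
The cases $l=1,2$ show that the two variances, and the two standardisations, agree asymptotically. The cases $l\ge3$ transfer the moments.
\end{proof}

\section{Proofs of auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:cells}]
All proportions refer to $S\cap[1,z]$. The number of $n\le z$ divisible by $pp'$, with $p,p'$ in the same interval and possibly equal, is $O(zL/\log z)$. This is negligible. Every other $n\in S$ lies in a cell.

We use the following bound \cite[Theorem 01]{HT}: if $F$ is multiplicative with $0\le F(p^b)\le2$, then $\sum_{n\le z}F(n)\ll\frac z{\log z}\exp\sum_{p\le z}F(p)/p$. Let $\omega(n;w)$ count the prime factors $p\equiv1\bmod4$ of $n$ in $(y,w]$. For $1/2\le t\le2$ and $y\le w\le z$, the mean of $t^{\omega(n;w)}$ is then
\[
\ll(\log w/\log y)^{(t-1)/2}.
\]
Markov's inequality with $w=z$ and $t=1\pm L^{-1/3}$ gives the first condition in \eqref{good}. If the third condition fails at $j$, then $\omega(n;w)\ge j$ for $w=\min(z,\exp(2\cdot3^jL^2))$. Taking $t=2$, this has proportion $O(2^{-j}3^{j/2}L^{-1/2})$, and the sum over $j$ is $o(1)$.

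By Landau's theorem, the multiples of any $d\le z^{1/4}$ have proportion $O(1/d)$. Powers $p^b>z^{1/4}$ of primes $p\le y$ are trivially negligible. So $\log n_0$ has mean $O(\log y)=O(L^3)$, which gives the second condition.

Finally, suppose that $\log n_0\le L^4$ and that two elements of $\Gamma$ are less than $\eta=L^{-15}$ apart. Their quotient is a unit $u$ times $\prod(\varpi/\bar\varpi)^{b'}$, with one Gaussian prime $\varpi$ for each $p^b\,\|\,n_0$, $p\equiv1\bmod4$, and $0\le b'\le2b$. Splitting each $b'$ according to parity, we write the quotient as $u\xi/\bar\xi$ with $\xi=\xi_1\xi_2^2$ and $|\xi_1\xi_2|^2\mid n_0$. Since
\[
1/|\xi|\le|u\xi/\bar\xi-1|<\eta,
\]
one of $\xi_1,\xi_2$ has modulus above $\eta^{-1/3}$. Once the other is fixed, it is confined to $O(1)$ sectors of angle $O(\eta)$. These contain $O(\eta R^2+R)$ lattice points of modulus at most $R$. Summing dyadically, the proportion of such $n$ is
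\[
\ll\sum_{\xi_1,\xi_2}|\xi_1\xi_2|^{-2}\ll L^4(\eta L^4+\eta^{1/3})=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:angles}]
Kubilius's theorem \cite{Kubilius} states that, uniformly in the arc $I$, the number of Gaussian primes with norm at most $u$ and argument in $I$ is
\[
\frac2\pi|I|\int_2^u\frac{dt}{\log t}+O\big(ue^{-c\sqrt{\log u}}\big),
\]
where $c>0$ is absolute. Since $y\le u_j\le z$, there are $\gg u_je^{-2L}$ choices for $\varpi_j$, and
\begin{equation}\label{kub}
\big|\Pb(\theta_j\in I)-|I|/2\pi\big|\le\exp(-L^{5/4}).
\end{equation}

The quantile coupling provides independent uniform angles $\vartheta_j$ with $|\theta_j-\vartheta_j|\le2\pi\exp(-L^{5/4})$. For $v\ne0$, the conditions $v\cdot\theta\in I$ and $v\cdot\vartheta\in I$ disagree only if the uniform angle $v\cdot\vartheta$ is within $O(m\exp(-L^{5/4}))$ of an endpoint of $I$. As $\log N\ll L$, a union bound proves (1).

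If $|I|\ge\exp(-L^{5/4})$, part (2) follows from \eqref{kub}. Otherwise we count all lattice points in the sector. For $|I|\ge u_j^{-1/2}$ this gives $\Pb(\theta_j\in I)\ll e^{2L}|I|\le|I|^{1-\tau}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gaps}]
We must show that for every $s$, layer $k$ has at most $m^{18}D_ks$ classes with $d_\alpha\le s$. For $k=0$ this follows from the separation of $\Gamma$. For $k\ge1$ the mean of the count in the uniform model is $O(m^{15}D_ks)$. So the count exceeds $\frac12m^{18}D_ks$ with probability $O(m^{-3})$. Take a union bound over all $k$ and all dyadic $s\in[4^{-m},2]$. At $s=4^{-m}$ the bound is below $1$, which deals with smaller $s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cluster}]
An affine subspace of dimension $j$ projects injectively onto some $j$ coordinates. Hence it contains at most $3^j$ points of $\{0,\pm1\}^m$ (cf.\ \cite{Odlyzko}).

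Put $j=\lceil2m/\log m\rceil$ and $W=\#\Wc$. Suppose that an arc of length $1/W$ contains $v\cdot\theta$ for more than $3^j=N^{o(1)}$ vectors $v\in\Wc$. Then there are affinely independent $v_0,\dots,v_j\in\Wc$ with every $(v_b-v_0)\cdot\theta$ within $1/W$ of $2\pi\Z$. In the uniform model this has probability at most
\[
W\binom WjW^{-j}\le\frac{3^m}{j!}=o(1).
\]
Longer arcs are covered by arcs of length $1/W$. For the last assertion take $\Wc=\{\pm1\}^m$ and use \eqref{param}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Fix $V$, the coefficients $c_v$, and some $v^*\in V$. For $0\le j\le m$ let
\[
P_j=\sum c_v\exp\big(i(v_1\theta_1+\dots+v_j\theta_j)\big),
\]
summed over the $v\in V$ that agree with $v^*$ in all coordinates after the $j$-th. Then $P_0=c_{v^*}$, and $P_m$ is the sum to be estimated. Moreover
\[
P_j=A_{-1}e^{-i\theta_j}+A_0+A_1e^{i\theta_j},
\]
where the $A_b$ depend only on $\theta_1,\dots,\theta_{j-1}$, and one of them equals $P_{j-1}$. Factor $e^{i\theta_j}P_j$ as a polynomial of degree at most two in $e^{i\theta_j}$. This shows that $|P_j|<\delta\max_b|A_b|$ confines $\theta_j$ to two arcs of length $O(\delta^{1/2})$. Lemma \ref{lem:angles}(2) with $\tau=1/3$ gives
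\begin{equation}\label{step}
\Pb\big(|P_j|<\delta|P_{j-1}|\ \big|\ \theta_1,\dots,\theta_{j-1}\big)\ll\delta^{1/3}\qquad(\delta\ge1/u_j).
\end{equation}

As $V$, $c_v$ and $v^*$ vary, the number of possible pairs of trigonometric polynomials $(P_{j-1},P_j)$ is at most $3(N^{10}+1)^{3^j}$. By \eqref{good} this is at most $u_j^{1/6}$. Let $\Omega$ be the event that $|P_j|\ge|P_{j-1}|/u_j$ for all $j$ and all these choices. By \eqref{step}, $\Omega$ fails with probability $O(\sum_ju_j^{-1/6})=o(1)$.

Return to one choice, and put $\rho_j=\min(|P_{j-1}/P_j|,u_j)$, with $\rho_j=1$ if $P_{j-1}=0$. By \eqref{step}, the conditional mean of $\rho_j^{1/4}$ is at most an absolute constant $C_1$. Hence $\mathbf E\prod_j\rho_j^{1/4}\le C_1^m$. On $\Omega$ no $P_j$ vanishes, and $\prod_j\rho_j=|P_0/P_m|\ge1/|P_m|$. With $q=\#V$, Markov's inequality gives
\[
\Pb\big(\Omega\text{ and }|P_m|<N^{-Cq}\big)\le C_1^mN^{-Cq/4}.
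\]
There are at most $(3^mN^{10})^q\le N^{12q}$ choices of $V$ and $c_v$ with $\#V=q$. For a large absolute constant $C$, the sum over all choices and all $q\ge1$ is $o(1)$.
\end{proof}

\end{document}
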